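\documentclass[reqno,10pt,a4paper]{amsart}

\usepackage[margin=0.9in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\lmax}{\lambda_{\max}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\hess}{Hess}
\DeclareMathOperator{\ric}{Ric}
\DeclareMathOperator{\dist}{dist}
\newcommand{\hric}{\widehat{\ric}}
\newcommand{\hrm}{\widehat{Rm}}

\begin{document}

\title[Sharp Hessian inequalities without the Einstein condition]{Sharp Hessian inequalities for Green's functions without the Einstein condition}
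\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Manea and Reznikov recently obtained a sharp Hessian inequality for a Green's function on Einstein manifolds of positive sectional curvature.
We extend it to every closed manifold of positive Ricci curvature.
The estimate involves no derivatives of the curvature, its error term is linear in the oscillation of the Ricci curvature, and equality characterizes the round sphere.
In particular, their inequality holds unchanged under a Ricci pinching condition, and for Einstein metrics it holds with a better constant and under a weaker bound on the sectional curvature.
Examples show that the error term cannot be removed and has the optimal order.
\end{abstract}

\maketitle

\section{Introduction}

We establish a Hessian comparison theorem for Green's functions on arbitrary closed manifolds with positive Ricci curvature.
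It contains the main theorem of Manea and Reznikov \cite{MR}, and it requires neither of their two curvature hypotheses, namely the Einstein equation and positivity of the sectional curvature.
We also extend their geometric applications, and we show that a lower bound on the sectional curvature alone does not imply their inequality.

\subsection{The Hessian inequality in positive Ricci curvature}
Throughout, $(M,g)$ is a closed, connected Riemannian manifold of dimension $n\geq 3$.
Given $p\in M$ and $k>0$, we define $G$ and $s$ by
\begin{equation}\label{eq:green}
\Big(-\Delta+\frac{n(n-2)k}{4}\Big)G=(n-2)\,|\Sph^{n-1}|\,\delta_p,\qquad s:=G^{\frac{1}{2-n}}.
\end{equation}
We write $\Sph^n_k$ for the round sphere of curvature $k$.
Our main result is the following.

\begin{theorem}\label{th:main}
For every $n\geq3$ there is a constant $C=C(n)>0$ with the following property.
Suppose that
\begin{equation}\label{eq:hyp}
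(n-1)\kappa\, g\leq\ric\leq(n-1)(\kappa+\omega)\,g\qquad\text{and}\qquad\sec\geq K,
\end{equation}
where $0<k\leq\kappa$, $\omega\geq0$ and $-\infty<K\leq k$.
Then, on $M\setminus\{p\}$,
\begin{equation}\label{eq:main}
\hess s^2+\Theta\, s^2g\leq2g,\qquad\text{where}\qquad\Theta:=\min\{K,2K\}+\frac{\kappa-k}{5}-C\omega.
\end{equation}
Equality holds at some non-zero vector if and only if $\omega=0$, $K=k=\kappa$, and $(M,g)$ is isometric to $\Sph^n_k$.
\end{theorem}

No smallness is assumed in \eqref{eq:hyp}: every metric with $\ric\geq(n-1)kg$ satisfies it for suitable $\kappa$, $\omega$ and $K$.
The constant $C$ does not depend on the volume, the injectivity radius, or any derivative of the curvature.

Let us place this result in context.
On $\Sph^n_k$, the function $s$ is the chordal distance to $p$, and $\hess s^2+ks^2g=2g$.
Building on Colding's work in non-negative Ricci curvature \cite{Colding}, Manea \cite[Theorem 1.1]{Manea} proved that $\ric\geq(n-1)kg$ implies
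\begin{equation}\label{eq:manea}
\|\nabla s\|^2+\frac k4s^2\leq1\quad\text{on }M\setminus\{p\},
\end{equation}
and that equality at one point forces $(M,g)$ to be isometric to $\Sph^n_k$.
Manea and Reznikov \cite[Theorem 1.1]{MR} then showed that, if $g$ is Einstein and $\sec\geq k$, then \eqref{eq:manea} is the trace of the matrix inequality
\begin{equation}\label{eq:MR}
\hess s^2+ks^2g\leq2g,
\end{equation}
which is rigid in the same way.
The Einstein condition plays the role that parallel Ricci curvature plays in Hamilton's sharp matrix Harnack inequality \cite{Hamilton} and in Park's Hessian bound on non-parabolic manifolds \cite{Park}: it removes a term containing $\nabla\!\ric$.
For the heat equation on closed manifolds, Qin and Zhang \cite{QZ} used integral methods to eliminate the dependence on $\nabla\!\ric$ from the general form of Hamilton's estimate, which has curvature-dependent error terms.

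The error term in Theorem \ref{th:main} vanishes for Einstein metrics, and it is offset by the gain $(\kappa-k)/5$.
Taking $K=k$ and $\varepsilon(n):=1/(5C)$, we therefore obtain \eqref{eq:MR} itself, with no loss, for non-Einstein metrics.

\begin{corollary}\label{cor:pinched}
Suppose that $\sec\geq k>0$ and that, for some constant $A\geq0$,
\[
Ag\leq\ric-(n-1)kg\leq(1+\varepsilon(n))Ag.
\]
Then \eqref{eq:MR} holds, with equality at some non-zero vector if and only if $(M,g)$ is isometric to $\Sph^n_k$.
\end{corollary}

Theorem \ref{th:main} is also new for Einstein metrics, where all the constants are explicit.

\begin{corollary}\label{cor:einstein}
Suppose that $\ric=(n-1)\kappa g$ with $\kappa>0$, and put $K_0:=\min\sec$.
\begin{enumerate}
\item If $0<k\leq K_0$, then $\hess s^2+\frac{4k+\kappa}{5}s^2g\leq2g$.
\item Inequality \eqref{eq:MR} holds whenever $0<k\leq\frac16\big(\kappa+5\min\{K_0,2K_0\}\big)$.
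\item If $K_0\geq0$ and $G$ is Green's function for the conformal Laplacian (that is, $k=\kappa$), then $\hess s^2+K_0s^2g\leq2g$.
\end{enumerate}
\end{corollary}

All three statements follow by setting $\omega=0$ and $K=\min\{k,K_0\}$ in \eqref{eq:main}.
The first has exactly the hypotheses of \cite[Theorem 1.1]{MR}, and is strictly stronger than \eqref{eq:MR} unless $\sec\equiv k$.
The range in the second is non-empty as soon as $K_0>-\kappa/10$.
The second and third statements apply, for example, to Einstein symmetric spaces of compact type of any rank.
Note also that $\Theta>k$ is a $C^2$-open condition on the metric.
Hence every metric covered by \cite[Theorem 1.1]{MR}, other than those of constant curvature $k$, has a $C^2$-neighbourhood on which \eqref{eq:MR} holds.

\subsection{The proof of the Hessian inequality}
Following \cite{Park} and \cite{MR}, we apply the maximum principle to the largest eigenvalue of $\cH:=\hess s^2+ks^2g$.
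We rely on the key observation of \cite{MR} that the formula for $\dv\cH$ compensates for an unfavourable term in the equation for $\cH$.
Here we build that observation into a \emph{linear} elliptic operator $\cP$ on symmetric two-tensors, and we add three ingredients.

First, the term containing $\nabla\!\ric$ is, up to lower order terms, the divergence of a tensor of size $\omega s$.
We remove it by subtracting from $\cH$ a solution $Z$ of a linear system for $\cP$, and a heat kernel argument gives $\|Z\|\leq C\omega s^2$ (cf.~Lemma \ref{lem:corrector}).
This step shares with \cite{QZ} the principle that $\nabla\!\ric$ should be handled by integration.
Second, we bound the deficit in \eqref{eq:manea} from below by $(\kappa-k)s^2/5$ (cf.~Lemma \ref{lem:gradient}), which produces the gain in \eqref{eq:main}.
Third, we compare the largest eigenvalue of $\cH-Z$ with non-constant barriers, built from $s^2$ and this deficit (cf.~Proposition \ref{prop:master}).
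This separates the lower bound $K$ from the parameter $k$ of the operator.

\subsection{Applications of the Hessian inequality}
The comparison for two Green's functions from \cite[Theorem 1.4]{MR} extends as follows; the subscript on $s$ indicates the pole.

\begin{theorem}\label{th:twopoles}
In the setting of Theorem \ref{th:main}, suppose that $\Theta>0$.
Then there are distinct points $p,q\in M$ with $s_p^2+s_q^2\leq4/\Theta$ on $M$.
\end{theorem}

Under the hypotheses of \cite{MR}, this lowers their bound $4/k$ to $20/(4k+\kappa)$.
We also obtain a two-sided Hessian estimate, and we observe that the monotonicity formulae of \cite{MR} hold whenever $\Theta\geq k$.

\subsection{The necessity of the Ricci term}
It is suggested in \cite{MR} that \eqref{eq:MR} should fail if the Einstein condition is simply dropped.
We confirm this in every dimension, arbitrarily close to the round metric.

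\begin{theorem}\label{th:counter}
Let $n\geq3$ and $k>0$.
There are a smooth family of metrics $g_t$ on the $n$-sphere, with $g_0$ round of curvature $k$, a pole $p$, a tangent vector $e$ based away from $p$, and a constant $c>0$, such that for all small $t>0$,
\[
\sec_{g_t}>k\qquad\text{and}\qquad\big(\hess_{g_t}s_t^2+ks_t^2g_t-2g_t\big)(e,e)\geq ct.
\]
Here $s_t$ is defined by \eqref{eq:green} for the metric $g_t$.
\end{theorem}

These metrics satisfy \eqref{eq:hyp} with $K=k=\kappa$ and $\omega=O(t)$.
Thus $C\omega$ cannot be replaced in \eqref{eq:main} by any quantity that is $o(\omega)$, and the pinching hypothesis cannot be omitted from Corollary \ref{cor:pinched}.
We do not claim that the coefficient $1/5$, or the factor $2$ for negative $K$, is optimal.

\subsection{Organization of the paper}
Theorem \ref{th:main} is proved in Section \ref{sec:proof}, and its applications are derived in Section \ref{sec:applications}.
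The examples of Theorem \ref{th:counter} are constructed in Appendix \ref{app:counter}.

\section{The Hessian inequality}\label{sec:proof}

In this section we assume \eqref{eq:hyp} and prove Theorem \ref{th:main}.
We begin with conventions.
We set $R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$ and $Rm(X,Y,Z,W)=\langle R(X,Y)Z,W\rangle$.
Symmetric two-tensors $T$ are identified with endomorphisms, and vectors with one-forms.
We denote by $\mathring T$ the trace-free part of $T$ and by $\lmax(T)$ its largest eigenvalue, and we put $\alpha\odot\beta:=\frac12(\alpha\otimes\beta+\beta\otimes\alpha)$.
Indices refer to orthonormal frames, and repeated indices are summed.
In this section, the letter $c$ denotes positive constants depending only on $n$.

Since $\Theta$ is strictly increasing in $K$, it suffices to treat the case $K=\min\{k,\min\sec\}$, which we assume from now on.
Put
\[
\delta:=\kappa-k\geq0,\qquad\sigma:=k-K\geq0,\qquad K_-:=\max\{-K,0\}.
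\]
In dimension three, $2\sec(e_1,e_2)=\ric_{11}+\ric_{22}-\ric_{33}\geq2(\kappa-\omega)$, so that
\begin{equation}\label{eq:dim3}
K_-\leq\sigma\leq\omega\qquad\text{if }n=3.
\end{equation}

We will work with the quantities
\[
u:=s^2,\qquad v:=\|\nabla s\|^2+\frac k4u,\qquad w:=1-v,\qquad\cH:=\hess u+kug,\qquad B:=\cH-2vg.
\]
By \eqref{eq:manea}, we have $w\geq0$, $\|\nabla s\|\leq1$ and $ku\leq4$.
By \cite[Corollary A.2]{MR}, which holds on every closed manifold,
\begin{equation}\label{eq:pole}
u\to0,\qquad w\to0,\qquad\|\cH-2g\|\to0\qquad\text{at }p.
\end{equation}
In particular, $u$ extends to a $C^2$ function on $M$.

For the curvature terms, we write $\hric:=\ric-(n-1)kg$ and
\[
\hrm_X:=Rm(\cdot,X,X,\cdot)-k\big(\|X\|^2g-X\otimes X\big).
\]
For a symmetric two-tensor $T$, let $Rm(T):=T_{ij}Rm(e_i,\cdot,\cdot,e_j)$ and
\[
\cR(T):=\ric\circ T+T\circ\ric-2Rm(T),\qquad\cR_K(T):=\cR(T)-2nK\mathring T.
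\]
Both $\cR$ and $\cR_K$ annihilate $g$ and have trace-free values.
If $(e_i)$ is an orthonormal eigenbasis of $T$ with eigenvalues $t_i$, then for each fixed $i$,
\[
\cR_K(T)(e_i,e_i)=2\sum_{j\neq i}\big(\sec(e_i,e_j)-K\big)(t_i-t_j).
\]
Since $\sec\geq K$, it follows that
\begin{equation}\label{eq:Rpos}
\langle\cR_K(T),T\rangle\geq0,\qquad\text{and}\qquad\cR_K(T)(e,e)\geq0\quad\text{whenever }Te=\lmax(T)e.
\end{equation}

Our first lemma collects the differential identities for $\cH$.
For Einstein metrics, they appear in \cite[Section 2]{MR}.
We set $\cL:=\Delta-\frac{2n}{s}\nabla_{\nabla s}$.

\begin{lemma}\label{lem:identities}
Without any assumption on the curvature, we have on $M\setminus\{p\}$ that
\begin{equation}\label{eq:first}
\tr\cH=2nv,\qquad dv=\frac1sB(\nabla s),\qquad\dv\cH=2n\,dv+\hric(\nabla u),
\end{equation}
and, with $S_{ij}:=(\nabla_i\ric_{jl}+\nabla_j\ric_{il}-\nabla_l\ric_{ij})u_l$, that
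\begin{align}
\cL\cH&=\frac nuB\circ\cH-2n\sigma B+\cR_K(\cH)-\frac{8n}{u}\,ds\odot B(\nabla s)+4n\hrm_{\nabla s}+S,\label{eq:LH}\\
\cL v&=\frac{\|B\|^2}{2u}-\frac4uB(\nabla s,\nabla s)+2\hric(\nabla s,\nabla s).\label{eq:Lv}
\end{align}
\end{lemma}

\begin{proof}
In terms of $u$, equation \eqref{eq:green} reads $\Delta u=2n\|\nabla s\|^2-nku/2=2nv-nku$.
This gives the first identity, and shows that $B$ is the trace-free part of $\hess u$.
The second follows from $\hess u=2s\hess s+2\,ds\otimes ds$, and the third from $\dv\hess u=d\Delta u+\ric(\nabla u)$.

The standard commutation formula $\Delta\hess u=\hess\Delta u+\cR(\hess u)+S$ (cf.~\cite[Chapter 2]{CLN}) gives
\begin{equation}\label{eq:DeltaH}
\Delta\cH=2n\hess v-nkB+\cR(\cH)+S.
\end{equation}
To find $\hess v$, we differentiate the identity $2uv_j=B_{jl}u_l$:
\[
2uv_{ij}+2u_iv_j=(\nabla_i\cH_{jl})u_l-2v_iu_j+B_{jl}(\cH_{li}-kug_{li}).
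\]
The Ricci identity says that
\[
\nabla_i\cH_{lj}-\nabla_l\cH_{ij}=Rm(e_i,e_l,\nabla u,e_j)+k(u_ig_{lj}-u_lg_{ij}),
\]
and so $(\nabla_i\cH_{jl})u_l=(\nabla_{\nabla u}\cH+\hrm_{\nabla u})_{ij}$.
Therefore
\[
2u\hess v=2s\nabla_{\nabla s}\cH+4u\hrm_{\nabla s}+B\circ\cH-kuB-8\,ds\odot B(\nabla s).
\]
We substitute this into \eqref{eq:DeltaH} and use $\cR(\cH)-2nkB=\cR_K(\cH)-2n\sigma B$ to get \eqref{eq:LH}.
Finally, $\tr S=0$ by the contracted Bianchi identity, so the trace of \eqref{eq:LH} is \eqref{eq:Lv}.
\end{proof}

Next we make \eqref{eq:manea} quantitative.
A different lower bound for $w$, by an integral deficit times $s^{n-2}$, was obtained by Kim and Park \cite[Section 2]{KP}; we need a bound of order $s^2$.

\begin{lemma}\label{lem:gradient}
We have $\kappa u\leq4$ and $w\geq\delta u/5$.
\end{lemma}

\begin{proof}
Let $G_\kappa$ be defined by \eqref{eq:green} with $\kappa$ in place of $k$.
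Then
\[
\Big(-\Delta+\frac{n(n-2)k}{4}\Big)(G-G_\kappa)=\frac{n(n-2)\delta}{4}G_\kappa\geq0
\]
as distributions, so $G\geq G_\kappa$.
Applying \eqref{eq:manea} to $G_\kappa$, we get $\kappa u\leq4$.

For the second claim we may assume that $\delta>0$.
Put $\xi:=\kappa u/4\in[0,1]$ and $\psi:=\frac25\delta u(1-\xi/2)$.
As $\psi\geq\delta u/5$, it is enough to show that $v+\psi\leq1$.
If this fails, then by \eqref{eq:pole}, $v+\psi$ has a maximum greater than one at a point $q\neq p$.
At $q$,
\[
\|\nabla s\|^2>1-\frac{ku}{4}-\frac{\delta u}{2}\Big(1-\frac\xi2\Big)=(1-\xi)\Big(1-\frac{\delta u}{4}\Big)\geq(1-\xi)\frac k\kappa,
\]
and thus $(1-\xi)ku<4\xi\|\nabla s\|^2$.

Let $\cL_0:=\cL+\frac4s\nabla_{\nabla s}$.
By \eqref{eq:first} and \eqref{eq:Lv},
\[
\cL_0v\geq2(n-1)\delta\|\nabla s\|^2,\qquad\cL_0u=-2(n-4)\|\nabla s\|^2-\frac{nk}{2}u.
\]
As a function of $u$, $\psi$ satisfies $\psi'=\frac25\delta(1-\xi)$ and $u\psi''=-\frac25\delta\xi$.
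Hence, at $q$,
\begin{align*}
\cL_0\psi&=-\frac{2\delta}{5}\Big((1-\xi)\Big(2(n-4)\|\nabla s\|^2+\frac{nk}{2}u\Big)+4\xi\|\nabla s\|^2\Big)\\
&>-\frac{2\delta}{5}(2n-8+12\xi)\|\nabla s\|^2\geq-\frac{4(n+2)}{5}\delta\|\nabla s\|^2.
\end{align*}
Since $4(n+2)\leq10(n-1)$ for $n\geq3$, we obtain $\cL_0(v+\psi)(q)>0$, which is impossible at a maximum.
\end{proof}

We now introduce the linear operator mentioned in the introduction.
For a symmetric two-tensor $T$, let
\begin{equation}\label{eq:P}
\cP T:=\cL T+\frac8s\,ds\odot\dv T-\cR_K(T).
\end{equation}
Clearly $\cP g=0$.
From Lemma \ref{lem:identities}, the identity $\cL u=-2nv$, and $\hric\geq0$, we obtain
\begin{align}
\cP\cH&=\frac nuB\circ\cH-2n\sigma B+\frac{8n}{u}\,ds\odot B(\nabla s)+4n\hrm_{\nabla s}+16\,ds\odot\hric(\nabla s)+S,\label{eq:PH}\\
\cP(ug)&=-2nvg+16\,ds\otimes ds,\label{eq:Pu}\\
\cP(vg)&\geq-\frac4uB(\nabla s,\nabla s)\,g+\frac8u\,ds\odot B(\nabla s).\label{eq:Pv}
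\end{align}

Although $\cP$ couples the components of $T$ at first order, it obeys a maximum principle.
The proof prescribes the derivative of a test vector field, as in \cite{Andrews} and \cite[Lemma 2.1]{MR}.
Our choice of derivative does not depend on the derivatives of the tensor.

\begin{lemma}\label{lem:mp}
Let $Q$ be a smooth symmetric two-tensor near $q\neq p$, and suppose that $\lmax(Q)$ has a local maximum at $q$.
If $e\in T_qM$ is a unit eigenvector for $\lmax(Q)$ and $a:=\langle\nabla s,e\rangle$, then
\[
(\cP Q)(e,e)\leq\frac{8na^2}{u}\mathring Q(e,e).
\]
\end{lemma}

\begin{proof}
The tensor $T:=Q-\lmax(Q|_q)g$ is non-positive near $q$.
At $q$, it satisfies $Te=0$ and $\tr T=-n\mathring Q(e,e)$.
Choose a vector field $V$ with $V|_q=e$ and $\nabla V|_q=(2a/s)\,\mathrm{Id}$.
Then $h:=T(V,V)$ has a local maximum at $q$.
At this point, $0=dh=(\nabla Q)(e,e)$ and
\[
0\geq\Delta h=(\Delta Q)(e,e)+\frac{8a}{s}(\dv Q)(e)+\frac{8a^2}{u}\tr T.
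\]
Together with \eqref{eq:Rpos}, this proves the claim.
\end{proof}

The next lemma allows us to dispense with the Einstein condition.
For a three-tensor $F_{lij}$ that is symmetric in $i$ and $j$, we write $(\dv F)_{ij}:=\nabla_lF_{lij}$.

\begin{lemma}\label{lem:corrector}
There is a constant $\Lambda=\Lambda(n)>0$ with the following property.
Let $\Omega\subset M\setminus\{p\}$ be a compact domain with smooth boundary, and let $F$ be smooth on $\Omega$, with $\|F\|\leq Ns$ for a constant $N\geq0$.
Then there is a unique smooth symmetric two-tensor $Z$ on $\Omega$ with
\begin{equation}\label{eq:Z}
\cP Z-\frac\Lambda uZ=\dv F,\qquad Z|_{\partial\Omega}=0,
\end{equation}
and it satisfies $\|Z\|\leq cNu$.
\end{lemma}

\begin{proof}
We first prove the estimate for an arbitrary smooth solution.
Put $f:=\|Z\|^2$ and $X_l:=F_{lij}Z_{ij}$.
The first order terms of $\cP Z$ have norm at most $(2n+8\sqrt n)\|\nabla Z\|/s\leq7n\|\nabla Z\|/s$.
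Using \eqref{eq:Rpos} and $\langle\dv F,Z\rangle=\dv X-\langle F,\nabla Z\rangle$, we find that
\[
\frac12\Delta f\geq\|\nabla Z\|^2-\Big(\frac{7n}{s}\|Z\|+Ns\Big)\|\nabla Z\|+\frac\Lambda uf+\dv X.
\]
With $\Lambda':=2\Lambda-49n^2$, which will be chosen positive, Young's inequality gives
\begin{equation}\label{eq:subsol}
\Delta f\geq\frac{\Lambda'}{u}f-N^2u+2\dv X.
\end{equation}
Extend $f$ and $X$ by zero.
Because $Z$ vanishes on $\partial\Omega$, $f$ is $C^{1,1}$ and $X$ is Lipschitz on $M$, and \eqref{eq:subsol} holds almost everywhere on $M$.

Let $D:=\max_\Omega\|Z\|/u$, let $x\in\Omega$ attain this maximum, and put $u_0:=u(x)>0$.
We have $f\leq D^2u^2$ and $\|X\|\leq NDu^{3/2}$.
Since $\frac1{u_0}\leq\frac{\Lambda'}{u}+\frac{u}{4\Lambda'u_0^2}$, inequality \eqref{eq:subsol} implies
\begin{equation}\label{eq:resolvent}
\frac{f}{u_0}-\Delta f\leq\frac{D^2u^3}{4\Lambda'u_0^2}+N^2u-2\dv X.
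\end{equation}

We test this against the heat kernel $h_t$ of $M$ centred at $x$, for which we need two estimates.
As $\ric\geq0$, the Li--Yau inequality \cite{LY} states that $\|\nabla h_t\|^2/h_t-\partial_th_t\leq nh_t/(2t)$.
Integrating over $M$, we get
\begin{equation}\label{eq:fisher}
\int_M\frac{\|\nabla h_t\|^2}{h_t}\leq\frac{n}{2t}.
\end{equation}
Next, $\Delta u\leq2n$ and $\|\nabla u\|^2\leq4u$ give $\Delta u^3\leq6(n+4)u^2$.
By H\"older's inequality, $I(t):=\int_Mu^3h_t$ therefore satisfies $I'\leq6(n+4)I^{2/3}$, and $I(0^+)=u_0^3$.
Integrating and applying H\"older's inequality again, we obtain
\begin{equation}\label{eq:moments}
\int_Mu^3h_t\leq\ell(t)^3,\qquad\int_Muh_t\leq\ell(t),\qquad\text{where }\ell(t):=u_0+2(n+4)t.
\end{equation}
By \eqref{eq:fisher}, \eqref{eq:moments} and the Cauchy--Schwarz inequality,
\[
\Big|\int_Mh_t\dv X\Big|\leq ND\int_Mu^{3/2}\|\nabla h_t\|\leq ND\,\ell(t)^{3/2}\sqrt{\frac{n}{2t}}.
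\]
The resolvent formula and \eqref{eq:resolvent} now yield
\begin{align*}
D^2u_0^2=f(x)&=\int_0^\infty e^{-t/u_0}\int_M\Big(\frac{f}{u_0}-\Delta f\Big)h_t\,dt\\
&\leq\int_0^\infty e^{-t/u_0}\Big(\frac{D^2\ell^3}{4\Lambda'u_0^2}+N^2\ell+2ND\,\ell^{3/2}\sqrt{\frac{n}{2t}}\Big)dt\leq c_*u_0^2\Big(\frac{D^2}{\Lambda'}+N^2+ND\Big).
\end{align*}
The substitution $t=u_0t'$ shows that $c_*$ depends only on $n$, and not on $\Lambda$.
We fix $\Lambda$ by requiring that $\Lambda'=2c_*$.
Then $D^2\leq2c_*(N^2+ND)$, and so $D\leq cN$.

It remains to prove existence and uniqueness.
The operator $\cP-\Lambda/u\colon H^2\cap H^1_0(\Omega)\to L^2(\Omega)$ has smooth coefficients and is a compact perturbation of the isomorphism $\Delta-1$, so it is Fredholm of index zero.
By elliptic regularity, solutions with smooth data are smooth up to the boundary.
The estimate with $N=0$ shows that the kernel is trivial, and hence the operator is invertible.
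\end{proof}

We apply this lemma as follows.
The tensor $E:=\ric-(n-1)\kappa g$ satisfies $0\leq E\leq(n-1)\omega g$ and $\nabla E=\nabla\!\ric$.
Put
\[
F_{lij}:=g_{li}E_{jm}u_m+g_{lj}E_{im}u_m-E_{ij}u_l.
\]
Then $\|F\|\leq c\omega s$ and $\dv F=S+E\circ\hess u+\hess u\circ E-(\Delta u)E$.
For small $r>0$, let $Z=Z_r$ be the solution of \eqref{eq:Z} on $\Omega_r:=M\setminus B_r(p)$.
There is then a constant $C_0=C_0(n)$, independent of $r$, such that
\begin{equation}\label{eq:Zbounds}
\|Z\|\leq C_0\omega u,\qquad\|\cP Z-S\|\leq C_0\omega\big(1+\|\hess u\|\big).
\end{equation}
The following proposition records what the maximum principle says about $\cH-Z$, for a two-parameter family of barriers.

\begin{proposition}\label{prop:master}
There is a constant $C_1=C_1(n)\geq1$ with the following property.
Let $\eta\in\R$ and $\gamma\in[0,3/2]$, and put $\tau:=\sigma+K_-+\eta$.
Suppose that $\lmax(\cH-Z)-\tau u-\gamma w$ has a local maximum, of value at least two, at an interior point $q$ of $\Omega_r$.
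Let $e$ be a unit eigenvector for $\lambda:=\lmax(\cH-Z)(q)$, and put $a:=\langle\nabla s,e\rangle$ and $\mu:=\lambda-\tau u(q)$.

Then $\mu\geq2$ and, at $q$,
\begin{equation}\label{eq:master}
\begin{split}
\Big(\mu-\frac{4\gamma}{3}\Big)\frac{2w}{u}+\eta\Big(2\mu-\frac{16}{n}a^2\Big)&+\frac{4\gamma\tau}{n}\big(2a^2-\|\nabla s\|^2\big)+\eta^2u+2K_-(2w+\eta u)\\
&\leq C_1\omega\big(\mu+K_-u+|\eta|u+\omega u\big).
\end{split}
\end{equation}
\end{proposition}

\begin{proof}
All computations take place at $q$.
We have $\mu\geq2+\gamma w\geq2$.
Put
\[
m:=\mu-2v\geq2w,\qquad b:=\lambda-2v=m+\tau u,\qquad\mathcal E:=\omega\big(\mu+K_-u+|\eta|u+\omega u\big).
\]
The eigenvalues of $\cH-Z$ are at most $\lambda$ and add up to $2nv-\tr Z$, so $\|\hess u\|\leq c(1+|\lambda|+\omega u)$.
Moreover, $\sigma u\leq4+K_-u$ and $|\lambda|\leq\mu+(\sigma+K_-+|\eta|)u$.
Hence \eqref{eq:Zbounds} implies
\begin{equation}\label{eq:errors}
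\omega+\|\cP Z-S\|+\big(1+|b|+|\lambda|+\sigma u\big)\frac{\|Z\|}{u}\leq c\,\mathcal E.
\end{equation}

We apply Lemma \ref{lem:mp} to $Q:=\cH-Z-(\tau u+\gamma w)g$.
Since $\mathring Q(e,e)=b+\frac1n\tr Z$, we get
\begin{equation}\label{eq:mpQ}
\big(\cP\cH-S-\tau\cP(ug)+\gamma\cP(vg)\big)(e,e)-\frac{8na^2b}{u}\leq c\,\mathcal E.
\end{equation}
To evaluate the left-hand side, we use
\[
\cH e=\lambda e+Ze,\qquad Be=be+Ze,\qquad B\leq bg+Z,
\]
as well as the curvature bounds
\[
\hrm_{\nabla s}(e,e)\geq-\sigma\big(\|\nabla s\|^2-a^2\big),\qquad a\,\hric(\nabla s,e)=(n-1)\delta a^2+aE(\nabla s,e)\geq-(n-1)\omega.
\]
In view of \eqref{eq:errors}, formulae \eqref{eq:PH}--\eqref{eq:Pv} give
\begin{align*}
(\cP\cH-S)(e,e)&\geq nb\Big(\frac\lambda u-2\sigma\Big)+\frac{8na^2b}{u}-4n\sigma\big(\|\nabla s\|^2-a^2\big)-c\,\mathcal E,\\
-\tau\cP(ug)(e,e)&=2n\tau v-16\tau a^2,\\
\gamma\cP(vg)(e,e)&\geq\frac{4\gamma b}{u}\big(2a^2-\|\nabla s\|^2\big)-c\,\mathcal E.
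\end{align*}
We insert these into \eqref{eq:mpQ}.
The terms $8na^2b/u$ cancel, and after dividing by $n$ we are left with
\begin{equation}\label{eq:three}
\Big[b\Big(\frac\lambda u-2\sigma\Big)-4\sigma\|\nabla s\|^2+2\tau v\Big]+\Big(4\sigma-\frac{16\tau}{n}\Big)a^2+\frac{4\gamma b}{nu}\big(2a^2-\|\nabla s\|^2\big)\leq c\,\mathcal E.
\end{equation}

Let us estimate the three terms in turn.
Substituting $b=m+\tau u$, $\lambda=\mu+\tau u$ and $\|\nabla s\|^2=v-ku/4$, and using $m+2v=\mu$, we see that the square bracket equals
\[
\frac{\mu m}{u}+2\mu(\tau-\sigma)+\big((\tau-\sigma)^2+\sigma K\big)u.
\]
Here $\tau-\sigma=K_-+\eta$.
Also $K_-^2+\sigma K\geq-kK_-$, which is clear for $K\geq0$ and is an equality for $K<0$.
The square bracket is thus at least
\[
\frac{\mu m}{u}+2\mu\eta+\eta^2u+K_-(2\mu-ku+2\eta u).
\]
For the second term, we have
\[
4\sigma-\frac{16\tau}{n}=\Big(4-\frac{16}{n}\Big)(\sigma+K_-)-4K_--\frac{16}{n}\eta\geq-3\omega-4K_--\frac{16}{n}\eta,
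\]
where we used \eqref{eq:dim3} if $n=3$.
Finally, since $b/u=m/u+\tau$ and $m\geq0$, the third term is at least
\[
-\frac{4\gamma}{3}\cdot\frac mu+\frac{4\gamma\tau}{n}\big(2a^2-\|\nabla s\|^2\big).
\]
Inequality \eqref{eq:master} now follows from \eqref{eq:three}, because $m\geq2w$, $\mu\geq4\gamma/3$, and $2\mu-ku-4a^2\geq4-4v=4w$.
\end{proof}

It remains to choose the barriers.

\begin{proof}[Proof of Theorem \ref{th:main}]
Since $\min\{K,2K\}=K-K_-$, inequality \eqref{eq:main} is equivalent to
\begin{equation}\label{eq:goal}
\lmax(\cH)\leq2+\Big(\sigma+K_--\frac\delta5+C\omega\Big)u.
\end{equation}

\emph{The case $\omega=0$.}
Here $Z=0$.
Take $\gamma=0$ and $\eta=-\delta/5$.
By \eqref{eq:pole}, the function $\lmax(\cH)-\tau u$ extends continuously to $M$, with value two at $p$.
Suppose that it is at least two somewhere on $M\setminus\{p\}$.
Then it attains its maximum at a point $q\neq p$, and Proposition \ref{prop:master}, with $r$ small, gives
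\[
2\mu\Big(\frac wu-\frac\delta5\Big)+\frac{16\delta}{5n}a^2+\frac{\delta^2u}{25}+2K_-\Big(2w-\frac{\delta u}{5}\Big)\leq0
\]
at $q$.
By Lemma \ref{lem:gradient}, every summand is non-negative, so $\delta=0$ and $w(q)=0$.
The rigidity in \eqref{eq:manea} shows that $(M,g)$ is isometric to $\Sph^n_k$.
In that case $K=k=\kappa$ and $\cH=2g$, so \eqref{eq:main} is an identity.
In all other cases, \eqref{eq:goal} is strict on $M\setminus\{p\}$.

\emph{The case $\omega>0$.}
We will construct a continuous function $\phi$ on $M$, independent of $r$, with
\begin{equation}\label{eq:phi}
\phi(p)=0,\qquad\phi\leq\Big(\sigma+K_--\frac\delta5+41C_1\omega\Big)u,
\end{equation}
such that $\lmax(\cH-Z_r)-\phi$ has no local maximum of value at least two in the interior of $\Omega_r$.
Granting this for the moment, and recalling that $Z_r=0$ on $\partial\Omega_r$, we have on $\Omega_r$ that
\[
\lmax(\cH)-C_0\omega u-\phi\leq\lmax(\cH-Z_r)-\phi\leq\max\Big\{2,\ \max_{\partial B_r(p)}\big(\lmax(\cH)-\phi\big)\Big\}.
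\]
By \eqref{eq:pole}, the right-hand side tends to two as $r\to0$.
Hence \eqref{eq:goal} holds strictly on $M\setminus\{p\}$ with $C:=41C_1+C_0+1$, which proves the theorem.
The construction of $\phi$ depends on the size of $\omega$ relative to $\delta$.

Suppose first that $10C_1\omega\leq\delta$.
Take $\gamma=0$, $\eta=2C_1\omega-\delta/5\leq0$ and $\phi=\tau u$, which satisfies \eqref{eq:phi}.
At a local maximum of the excluded kind, Lemma \ref{lem:gradient} shows that the left-hand side of \eqref{eq:master} is at least
\[
2\Big(\frac\delta5+\eta\Big)(\mu+K_-u)=4C_1\omega(\mu+K_-u).
\]
On the other hand, $(|\eta|+\omega)u\leq\frac{3}{10}\delta u\leq\frac65\leq\mu$, so the right-hand side is at most $2C_1\omega(\mu+K_-u)$.
This is a contradiction.

Suppose now that $\delta<10C_1\omega$.
Since $2\mu-16a^2/n$ need not be positive when $n\leq4$, we use the minimum of two barriers.
Put
\[
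\eta_0:=13C_1\omega,\qquad\tau_0:=\sigma+K_-+\eta_0,\qquad\gamma_0:=\frac{3\eta_0}{2\tau_0}\in\Big(0,\frac32\Big],
\]
and
\[
\phi_1:=\tau_0u+\gamma_0w,\qquad\phi_2:=(\tau_0+2\eta_0)u,\qquad\phi:=\min\{\phi_1,\phi_2\}.
\]
Then \eqref{eq:phi} holds, because $3\eta_0=39C_1\omega\leq41C_1\omega-\delta/5$.
Let $q$ be a local maximum of the excluded kind, and choose $i$ with $\phi(q)=\phi_i(q)$.
As $\phi_i\geq\phi$, the point $q$ is also a local maximum of $\lmax(\cH-Z)-\phi_i$, with the same value, so Proposition \ref{prop:master} applies.

If $i=1$, we use it with $(\eta,\gamma)=(\eta_0,\gamma_0)$.
The first term of \eqref{eq:master} is non-negative.
Since $\gamma_0\tau_0=3\eta_0/2$, the next two add up to
\[
\eta_0\Big(2\mu-\frac4na^2-\frac6n\|\nabla s\|^2\Big)\geq\eta_0\Big(2\mu-\frac{10}{3}\Big)\geq\frac{\eta_0\mu}{3}.
\]
If $i=2$, we use it with $(\eta,\gamma)=(3\eta_0,0)$.
Now $\phi_2(q)\leq\phi_1(q)$ gives $w/u\geq2\eta_0/\gamma_0\geq4\eta_0/3$ at $q$, and so the first three terms of \eqref{eq:master} add up to at least
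\[
\frac83\eta_0\mu+3\eta_0\Big(2\mu-\frac{16}{3}\Big)=\eta_0\Big(\frac{26}{3}\mu-16\Big)\geq\frac{2\eta_0\mu}{3}.
\]
In both cases $\omega\leq\eta_0\leq\eta\leq3\eta_0$, and \eqref{eq:master} implies
\[
\frac{\eta_0}{3}\big(\mu+K_-u+\eta_0u\big)\leq4C_1\omega\big(\mu+K_-u+\eta_0u\big).
\]
This contradicts the choice $\eta_0=13C_1\omega$ and completes the proof.
\end{proof}

\section{Applications}\label{sec:applications}

We keep the hypotheses of Theorem \ref{th:main}.
The arguments in this section are those of \cite[Sections 3 and 4]{MR}, with \eqref{eq:main} as the new input.
We start with the comparison for two poles.

\begin{proof}[Proof of Theorem \ref{th:twopoles}]
The function $(x,y)\mapsto s_x(y)^2$ is symmetric and continuous on $M\times M$, and it vanishes exactly on the diagonal.
Let $m>0$ be its maximum, attained at $(p,q)$.
If $\Theta m\leq2$, then $s_p^2+s_q^2\leq2m\leq4/\Theta$.

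Otherwise, put $\beta:=\Theta m/2-1>0$ and $f:=m-s_p^2-\beta s_q^2\in C^2(M)$.
By Theorem \ref{th:main},
\[
\hess f+\Theta fg\geq(\Theta m-2-2\beta)g=0,
\]
and both $f$ and $df$ vanish at $q$.
Along a unit speed geodesic issuing from $q$, we have
\[
f(t)=\frac{1}{\sqrt\Theta}\int_0^t\sin\big(\sqrt\Theta(t-t')\big)\,(f''+\Theta f)(t')\,dt'\geq0\qquad\text{for }0\leq t\leq\frac{\pi}{\sqrt\Theta}.
\]
Since $\Theta\leq\kappa$, Myers' theorem shows that these geodesic segments cover $M$.
Thus $s_p^2+\beta s_q^2\leq m$, and the same holds with $p$ and $q$ exchanged.
Adding the two inequalities, we get $s_p^2+s_q^2\leq2m/(1+\beta)=4/\Theta$.
\end{proof}

Next, the one-sided bound \eqref{eq:main} controls the whole Hessian.
When $\Theta\geq k$, the proof below also works with $k$ in place of $\Theta$, and then gives the upper bound of \cite[Proposition 4.2]{MR}.

\begin{proposition}
On $M\setminus\{p\}$, we have
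\[
\|\hess s^2+\Theta s^2g-2g\|\leq2n\Big(1-\|\nabla s\|^2-\frac k4s^2\Big)+n(k-\Theta)s^2.
\]
\end{proposition}

\begin{proof}
The tensor $2g-\hess s^2-\Theta s^2g$ is non-negative, so its norm is at most its trace.
By \eqref{eq:first}, this trace is the right-hand side.
\end{proof}

Finally, the proofs of the monotonicity formulae \cite[Theorems 1.2 and 1.3]{MR} use the curvature hypotheses only through the bound $\ric\geq(n-1)kg$, the inequalities \eqref{eq:manea} and \eqref{eq:MR}, and their equality cases.
Those two theorems therefore remain valid whenever $\Theta\geq k$, and in particular in the settings of Corollary \ref{cor:pinched} and Corollary \ref{cor:einstein}(2).

\appendix

\section{Failure of the Hessian inequality under a sectional curvature bound alone}\label{app:counter}

In this appendix we prove Theorem \ref{th:counter}.
The non-compact counterexamples of \cite[Appendix B]{MR} come from the expansion of Green's function at its pole, whereas ours fail far from the pole.
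The mechanism is the divergence identity in \eqref{eq:first}.
If \eqref{eq:MR} holds, this identity expresses $\hric(\nabla u)$ as the divergence of a tensor bounded by a multiple of $w$, and this is impossible when the excess curvature is sufficiently concentrated.

\begin{proof}[Proof of Theorem \ref{th:counter}]
By scaling, we may take $k=1$.
Let $g_0$ be the metric of the unit sphere $\Sph^n\subset\R^{n+1}$, and let $p,o\in\Sph^n$ be orthogonal.
For $\epsilon\in(0,1/4)$, put
\[
y(x):=1-\langle x,o\rangle,\qquad z:=\epsilon^2+y,\qquad\rho:=z^{1/4},\qquad g_t:=e^{-2t\rho}g_0.
\]
A dot denotes the derivative at $t=0$.
Norms, balls and differential operators refer to $g_0$, and $c_1,c_2,\dots$ are positive constants independent of $\epsilon$.

We first compute the variation of the curvature.
We have $\hess y=(1-y)g_0$ and $\|\nabla y\|^2\leq2y\leq2z$.
For $g_0$-orthonormal vectors $e_1,e_2$, the formula for a conformal change gives
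\begin{align*}
\frac{d}{dt}\Big|_{t=0}\sec_{g_t}(e_1,e_2)&=2\rho+\hess\rho(e_1,e_1)+\hess\rho(e_2,e_2)\\
&\geq2z^{1/4}+\frac12z^{-3/4}(1-y)-\frac38z^{-3/4}\geq\frac18z^{-3/4}.
\end{align*}
Hence, for each fixed $\epsilon$, we have $\sec_{g_t}>1$ for all small $t>0$.
Moreover,
\begin{equation}\label{eq:J}
J:=\frac{d}{dt}\Big|_{t=0}\big(\ric_{g_t}-(n-1)g_t\big)\geq\frac{n-1}{8}z^{-3/4}g_0.
\end{equation}

Next, we bound the variation of Green's function uniformly in $\epsilon$.
Put $\nu:=n(n-2)/4$ and $A_n:=(n-2)|\Sph^{n-1}|$.
With respect to the volume form of $g_0$, equation \eqref{eq:green} for $g_t$ becomes
\[
-\dv\big(e^{-(n-2)t\rho}\nabla G_t\big)+\nu e^{-nt\rho}G_t=A_n\delta_p.
\]
The operators on the left form a smooth family of isomorphisms $H^{j+2}\to H^j$ for every $j\in\mathbb Z$.
Thus $G_t$ depends smoothly on $t$ in a Sobolev space of negative order and, by interior regularity, it is smooth in $(t,x)$ for $x\neq p$.
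Differentiating in $t$, we find that
\[
(-\Delta+\nu)\dot G=-(n-2)\langle\nabla\rho,\nabla G_0\rangle+2\nu\rho G_0+(n-2)A_n\rho(p)\delta_p.
\]
Now $\rho\leq2$ and $\|\nabla\rho\|\leq z^{-1/4}\leq c_1\dist(o,\cdot)^{-1/2}$.
As $\dist(o,p)=\pi/2$ and $(n+1)/2<n$, the right-hand side is bounded independently of $\epsilon$, both as a measure on $\Sph^n$ and in $L^{n+1}(B_1(o))$.
The first bound controls $\dot G$ in $L^1(\Sph^n)$.
The interior $W^{2,n+1}$ estimate and the Sobolev embedding then control $\dot G$ in $C^1(B_{1/2}(o))$.
Let $u_t$, $v_t$ and $\cH_t$ be the quantities of Section \ref{sec:proof} for $g_t$.
Since $\dot v$ is a linear combination of $\rho$, $\dot G$ and $\nabla\dot G$, with coefficients determined by $G_0$, we conclude that
\begin{equation}\label{eq:vdot}
|\dot v|\leq c_2\qquad\text{on }B_{1/2}(o).
\end{equation}

Finally, let $T:=\frac{d}{dt}\big|_{t=0}(\cH_t-2g_t)$.
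Both $\cH_t-2g_t$ and $\ric_{g_t}-(n-1)g_t$ vanish at $t=0$, so differentiating \eqref{eq:first} gives
\begin{equation}\label{eq:linearized}
\tr T=2n\dot v,\qquad\dv T=2n\,d\dot v+J(\nabla u_0).
\end{equation}
Suppose that $T\leq0$ on $B_{2\epsilon}(o)$.
Then $\|T\|\leq-\tr T\leq2nc_2$ there, by \eqref{eq:vdot}.
Let $0\leq\chi\leq1$ be a cutoff function supported in $B_{2\epsilon}(o)$, equal to one on $B_\epsilon(o)$, with $\|\nabla\chi\|\leq2/\epsilon$, and put $Y:=\chi\nabla u_0$.
As $u_0(x)=2-2\langle x,p\rangle$, we have $\|\nabla u_0\|\geq1$ on $B_\epsilon(o)$, and $z\leq2\epsilon^2$ there.
By \eqref{eq:J}, \eqref{eq:linearized} and integration by parts,
\[
c_3\,\epsilon^{n-3/2}\leq\int_{\Sph^n}J(\nabla u_0,Y)=\int_{\Sph^n}\big(2n\dot v\dv Y-\langle T,\nabla Y\rangle\big)\leq c_4\,\epsilon^{n-1}.
\]
This is false once $\epsilon$ is small enough.
For such an $\epsilon$, there is therefore a vector $e$ based in $B_{2\epsilon}(o)$ with $T(e,e)>0$.
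Then $(\cH_t-2g_t)(e,e)=tT(e,e)+O(t^2)$, which proves the theorem.
\end{proof}

\end{document}
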